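\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\Aut{{\rm Aut}}
\def\Gal{{\rm Gal}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Br{{\rm Br}}
\def\rec{{\rm rec}}
\def\cG{\mathcal G}
\def\fJ{\mathfrak J}
\newcommand{\tw}[1]{{}^{\sigma}#1}

\begin{document}

\title[]{Fields of definition for representations of unramified unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
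We determine the fields over which an irreducible smooth representation $\pi$ of a $p$-adic unitary group has a model, when the quadratic extension is unramified and $p$ is odd. There is no restriction on the rank or on the depth. The obstruction to a model over the field of rationality vanishes, unless the partial cuspidal support of $\pi$ is symplectic. In that case it is the class of the rational quaternion algebra ramified at $p$ and $\infty$. We reduce to supercuspidal representations by means of the local Gan--Gross--Prasad theorem, applied to a Galois-invariant auxiliary parameter, and treat these by combining cuspidal types with generalized Gelfand--Graev representations. As an application, we obtain explicit fields of definition for finite parts of automorphic representations of unitary groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

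An irreducible smooth complex representation $\pi$ of a $p$-adic group raises two questions of rationality. The first asks which automorphisms of $\C$ preserve its isomorphism class. Their fixed field is the {\it field of rationality} $\Q(\pi)$. The second asks over which fields $\pi$ has a model. These are the extensions of $\Q(\pi)$ that split a certain class $\beta(\pi)\in\Br(\Q(\pi))$, the {\it Brauer class} of $\pi$. For general linear groups this class is zero. For unitary groups it need not be, and it is the reason why algebraicity theorems for their automorphic forms are often stated over an unspecified extension of the field of rationality, cf.\ \cite{Har} and its erratum.

Let $E/F$ be an unramified quadratic extension of $p$-adic fields, and let $V$ be a non-degenerate hermitian space over $E$. Every irreducible representation $\pi$ of $U(V)$ embeds in a representation induced from a supercuspidal representation $\rho_1\boxtimes\dots\boxtimes\rho_k\boxtimes\pi_c$ of a Levi subgroup $\prod_i\GL_{m_i}(E)\times U(V_c)$. The factor $\pi_c$ depends only on $\pi$, and is called its {\it partial cuspidal support}. We call a representation {\it symplectic} if it has a non-zero invariant alternating form. We write $B_p$ for the quaternion algebra over $\Q$ ramified exactly at $p$ and $\infty$. Our first main theorem is the following.

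\begin{thm}\label{main}
Let $p$ be odd and let $\pi$ be any irreducible smooth representation of $U(V)$. Then
$$\beta(\pi)=\begin{cases}[B_p\otimes_\Q\Q(\pi)]&\text{if $\pi_c$ is symplectic,}\\ 0&\text{otherwise.}\end{cases}$$
\end{thm}

In particular, a supercuspidal representation has a model over its field of rationality if and only if it is not symplectic. Every $\pi$ has a model over $\Q(\pi)(\sqrt{-p})$. For $\ell\neq p$, every irreducible smooth $\overline\Q_\ell$-representation of $U(V)$ has a model over the extension of $\Q_\ell$ generated by its character.\\

One half of Thm.\ \ref{main} does not depend on the residual characteristic. It is our second main theorem.

\begin{thm}\label{support}
For every $p$ and every irreducible smooth representation $\pi$ of $U(V)$, we have $\Q(\pi_c)\subseteq\Q(\pi)$, and $\beta(\pi)$ is the image of $\beta(\pi_c)$ in $\Br(\Q(\pi))$.
\end{thm}

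The difficulty here is that an automorphism of $\C$ which fixes $\pi$ may send some $\rho_i$ to its conjugate dual. There is then no inducing datum that is rational over $\Q(\pi)$. A global consequence of the two theorems is given in Cor.\ \ref{global}.\\

The vanishing of $\beta(\pi)$ for $\GL_2$ and $\GL_n$ goes back to Waldspurger \cite{Wal} and Clozel \cite{Clo}. Prasad and Ramakrishnan \cite{PR} raised the problem of computing the class for division algebras, where it was taken up by Suzuki \cite{Suz} and Xu \cite{Xu}. For unitary groups, the closest earlier work known to us concerns finite fields. Ohmori \cite{Ohm} showed that the class of a cuspidal unipotent character is $0$ or $[B_p]$, and decided which; see also Lusztig \cite{Lus02}. By compact induction this settles the unipotent supercuspidal representations of $U(V)$. We know of no earlier determination in positive depth, apart from cases in which a Whittaker functional or a line of fixed vectors is available.

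\subsection*{Results assumed in the proofs}
The proof of Thm.\ \ref{support} uses the local Langlands correspondence for unitary groups, M{\oe}glin's theorem on reducibility points, and the local Gan--Gross--Prasad (GGP) theorem. They are stated in \S\ref{sect:lines} and \S\ref{sect:review}. These results rest on the theory of twisted endoscopy; we refer to \cite{AGIKMS} for its foundations and for the role of the twisted weighted fundamental lemma. The supercuspidal case of Thm.\ \ref{main} is independent of endoscopy. It uses the results on types and on finite groups stated in \S\ref{sect:types} and \S\ref{sect:GGG}.

\subsection*{About the proofs}
If $\pi\boxtimes\pi'$ has a unique GGP functional, then $\beta(\pi)+\beta(\pi')=0$ over any field containing both fields of rationality. This is useful only if $\pi'$ can be found without enlarging $\Q(\pi)$. We write down such a $\pi'$ in terms of the parameter of $\pi$. It does not see the part of the parameter that is not conjugate self-dual. Two representations which differ only in that part therefore have a common partner, whose unknown class cancels. To apply the GGP theorem we add characters to both parameters until their ranks differ by one, a device used for global periods in \cite[\S5]{GHL}.

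For a supercuspidal representation we find, inside its type, a representation of a pro-$p$ group which occurs exactly once and whose Galois twist is realized by conjugation. Its dimension is odd, so a determinant computes the Brauer class. The use of generalized Gelfand--Graev representations to bound Schur indices is due to Ohmori \cite{Ohm}.

\subsection*{Local hypotheses}
Thm.\ \ref{main} is false for ramified extensions, see Rem.\ \ref{ramified}. We do not treat supercuspidal representations for $p=2$. Nor do we translate the condition that $\pi_c$ be symplectic into a condition on its Langlands parameter.

\numberwithin{equation}{section}

\section{Preliminaries}

\subsection{Fields and groups}
We let $q$ be the order of the residue field of $F$, and $k_E$ the residue field of $E$. The prime $p$ is arbitrary until \S\ref{sect:cusp}. We put $G=U(V)$, allowing $V=0$. All representations are smooth. Normalized parabolic induction is written $\tau_1\times\tau_2$ for general linear groups and $\tau\rtimes\pi$ for unitary groups. For a representation $\tau$ of $\GL_m(E)$ we put $\tau^*(g)=\tau({}^t\bar g^{-1})$.

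For $\sigma\in\Aut(\C)$ we write $\tw\pi=\pi\otimes_{\C,\sigma}\C$. Let $\nu=|\det|_E$. As $|k_E|=q^2$, the character $\nu^{1/2}$ has rational values. Hence normalized induction and normalized Jacquet functors are defined over $\Q$, and commute with $\sigma$.

\subsection{Brauer classes}
The letter $K$ always denotes a countable subfield of $\C$.

\begin{defn}
A {\it projective $K$-structure} on a representation $I$ consists of a finite Galois extension $L/K$ inside $\C$, a model $I_L$ of $I$ over $L$, and $\sigma$-semilinear equivariant automorphisms $T_\sigma$ of $I_L$, for $\sigma\in\Gal(L/K)$, such that
$$T_\sigma T_{\sigma'}=c(\sigma,\sigma')T_{\sigma\sigma'},\qquad c(\sigma,\sigma')\in L^\times.$$
Its {\it class} is the class of the cocycle $c$ in $\Br(K)$.
\end{defn}

The field $L$ may always be enlarged. A projective $K$-structure passes, with the same class, to induced representations, to Jacquet modules, and to invariants and coinvariants.

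Suppose that $I$ is admissible of finite length and $\End(I)=\C$. Two models of $I$ over the same field are isomorphic, and each $T_\sigma$ is unique up to a scalar. So the class depends only on $I$, and we denote it by $\beta_K(I)$. It is defined as soon as $I$ has a model over a finite extension of $K$ and $\tw I\cong I$ for all $\sigma\in\Aut(\C/K)$.

For an irreducible admissible $\pi$ this is the case whenever $\Q(\pi)\subseteq K$. Indeed, let $C$ be a compact open subgroup with $\pi^C\ne0$. The traces of the rational Hecke algebra on $\pi^C$ generate $\Q(\pi)$. The $K$-span of this algebra in $\End(\pi^C)$ is therefore central simple over $K$, and $\pi$ has a model over exactly those extensions of $K$ that split it. These are the extensions that split $\beta_K(\pi)$. We put $\beta(\pi)=\beta_{\Q(\pi)}(\pi)$.

\begin{lem}\label{formal}
Let $\pi$ and $\pi'$ be irreducible admissible representations whose fields of rationality lie in $K$.
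\begin{enumerate}
\item[(a)] $\beta_K(\pi\boxtimes\pi')=\beta_K(\pi)+\beta_K(\pi')$.
\item[(b)] Let $I$ have finite length and a projective $K$-structure of class $b$. If $\pi$ is a constituent of $I$ of multiplicity one, then $\beta_K(\pi)=b$.
\item[(c)] If the invariants or the coinvariants of $\pi$ under some subgroup form a line, then $\beta_K(\pi)=0$.
\item[(d)] If $\pi$ is a representation of a $p$-adic general linear group, then $\beta_K(\pi)=0$.
\item[(e)] If $\pi$ is a representation of $U(V)$, then $2\beta_K(\pi)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (a) is clear. For (b), take $L$ so large that all constituents of $I_L$ are absolutely irreducible. There is a smallest subrepresentation of $I_L$ having $\pi_L$ as a constituent, and $\pi_L$ is its unique irreducible quotient. The $T_\sigma$ preserve this subquotient. In (c) the $T_\sigma$ act on a line, so $c$ is a coboundary. Assertion (d) is in \cite[\S3.1]{Clo}. For (e), apply (a) and (c) to $\pi\boxtimes\pi^\vee$ and the diagonal subgroup. This gives $\beta_K(\pi^\vee)=-\beta_K(\pi)$. On the other hand, $\pi^\vee$ is the twist of $\pi$ by an automorphism of $U(V)$, \cite[Ch.\ 4, II.1]{MVW}, so $\beta_K(\pi^\vee)=\beta_K(\pi)$.
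\end{proof}

\subsection{Lines and half-integral representations}\label{sect:lines}
A {\it line} is a set $\ell=\{\rho\nu^j\mid j\in\Z\}$, where $\rho$ is an irreducible supercuspidal representation of some $\GL_m(E)$. It is {\it self-dual} if $\ell^*=\ell$. This means that its members have the form $\rho\nu^x$ with $\rho^*\cong\rho$ and $x\in\frac12\Z$. We call an irreducible representation {\it half-integral} if all general linear factors of its cuspidal support lie on self-dual lines. M{\oe}glin's theorem \cite{Moe} says that, for supercuspidal $\rho$ and $\pi_c$,
\begin{equation}\label{moeglin}
\rho\rtimes\pi_c\ \text{ is irreducible, unless $\rho$ lies on a self-dual line.}
\end{equation}

\begin{lem}\label{casselman}
Let $\pi$ be a half-integral representation of $G$ or of $\GL_m(E)$, and let $\sigma\in\Aut(\C)$. Then $\tw\pi$ is half-integral. It is tempered (resp.\ square-integrable) if $\pi$ is. The Langlands data of $\tw\pi$ are the $\sigma$-twists of those of $\pi$.
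\end{lem}

\begin{proof}
Let $\rho^*\cong\rho$ and $x\in\frac12\Z$. Then $\tw(\rho\nu^x)=(\tw\rho)\nu^x$, and $\tw\rho$ is conjugate self-dual, hence unitary. So $\sigma$ preserves the real exponents of all cuspidal Jacquet modules of $\pi$, and Casselman's criterion applies. The exponents in the Langlands data lie in $\frac12\Z$. Hence the twist of the standard module of $\pi$ is again a standard module.
\end{proof}

The next lemma is a form of Jantzen's decomposition \cite{Jan97}. We include the proof, because we need it for representations of finite length. Let $X$ be a union of lines which contains no self-dual line, and exactly one of $\ell$ and $\ell^*$ for every other line $\ell$.

\begin{lem}\label{jantzen}
Let $\pi_0$ be half-integral, and let $\tau$ be a representation of $\GL_m(E)$ of finite length with cuspidal support in $X$.
\begin{enumerate}
\item[(a)] If $\tau$ is irreducible, so is $\tau\rtimes\pi_0$. Every irreducible representation of $G$ arises in this way from a unique pair $(\tau,\pi_0)$.
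\item[(b)] $\End(\tau\rtimes\pi_0)=\End(\tau)$.
\item[(c)] $\tau\rtimes\pi_0\cong\tau^*\rtimes\pi_0$.
\item[(d)] Square-integrable representations of $G$ are half-integral.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the Jacquet module along $\GL_m(E)\times U(V_0)$ of a representation of finite length. Let $r_X$ be its direct summand on which $\GL_m(E)$ has cuspidal support in $X$. This is an exact functor, and the geometric lemma gives
\begin{equation}\label{geom}
r_X(\tau\rtimes\pi_0)=\tau\boxtimes\pi_0,\qquad r_{X^*}(\tau\rtimes\pi_0)=\tau^*\boxtimes\pi_0.
\end{equation}

Let $\pi$ be irreducible, and let $m$ be the total size of the factors of its cuspidal support on lines that are not self-dual. We claim that $r_X(\pi)\neq0$. Embed $\pi$ in $\rho_1\times\dots\times\rho_k\rtimes\pi_c$. Adjacent factors on different lines may be exchanged. So the last factor lying in $X^*$ can be moved next to $\pi_c$, and then replaced by its dual, by \eqref{moeglin}. We repeat this until no factor lies in $X^*$, and then move the factors in $X$ to the front. Frobenius reciprocity proves the claim.

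By the claim and \eqref{geom}, $\tau\rtimes\pi_0$ is irreducible if $\tau$ is, and it determines $(\tau,\pi_0)$. Any $\pi$ embeds in the representation induced from an irreducible quotient of $r_X(\pi)$. This proves (a). Assertion (b) follows from \eqref{geom} and Frobenius reciprocity. These also give a map $\tau\rtimes\pi_0\to\tau^*\rtimes\pi_0$ which becomes an isomorphism under $r_{X^*}$. As $r_{X^*}$ kills no constituent, we obtain (c). Finally, the central exponents of $\tau$ and $\tau^*$ are opposite. For $m>0$, \eqref{geom} thus violates Casselman's criterion for square-integrability. This proves (d).
\end{proof}

The argument for (c), applied to $\GL_m(E)$, gives the familiar isomorphism $\tau_1\times\tau_2\cong\tau_2\times\tau_1$ for representations of finite length supported on disjoint sets of lines.

\section{Langlands parameters, the GGP theorem and a rational partner}

\subsection{Review of the local correspondence and of the GGP theorem}\label{sect:review}
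Let $S_j$ be the $j$-dimensional irreducible representation of $\SL_2(\C)$. A {\it parameter} of dimension $n$ is an $n$-dimensional semisimple representation $\phi$ of $W_E\times\SL_2(\C)$ which is conjugate self-dual of sign $(-1)^{n-1}$, cf.\ \cite[\S3, \S8]{GGP}. Let $I_\phi$ be the set of its irreducible constituents that are conjugate self-dual of this sign. We write $\rec$ for the Langlands correspondence for $\GL_m(E)$. It commutes with $\Aut(\C)$, because $\nu^{1/2}$ is rational, cf.\ \cite[\S7]{Hen}.

The local Langlands correspondence \cite{Mok,KMSW,CZ} is a bijection $(\phi,\eta)\mapsto\pi(\phi,\eta)$. Here $\eta:I_\phi\to\Z/2\Z$ is any function, and $\pi(\phi,\eta)$ runs through the irreducible representations of the unitary groups of the hermitian spaces of dimension $n$. We use the following properties, cf.\ \cite[\S2]{GI}.

\begin{itemize}
\item[(L1)] The correspondence is compatible with the Langlands classification. The representation $\pi(\phi,\eta)$ is tempered if and only if $\phi(W_E)$ is bounded. It is square-integrable if and only if $\phi=\bigoplus_{y\in I_\phi}y$.
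\item[(L2)] Let $\delta$ and $\pi(\phi,\eta)$ be irreducible and tempered. Then $\delta\rtimes\pi(\phi,\eta)$ is the direct sum of the $\pi(\phi\oplus\rec(\delta)\oplus\rec(\delta^*),\tilde\eta)$, where $\tilde\eta$ runs through the extensions of $\eta$. Each occurs once.
\end{itemize}

Let $a(M)$ denote the exponent of the Artin conductor of a representation $M$ of $W_E\times\SL_2(\C)$. It is invariant under $\Aut(\C)$ and under conjugate duality. Let $\omega$ be the unramified quadratic character of $E^\times$, which is conjugate self-dual of sign $-1$. Let $\psi$ be a character of $E/F$ of conductor $\mathcal O_E$. If $M$ has sign $-1$, then $\varepsilon(\frac12,M\otimes\omega,\psi)=1$ by \cite[Prop.\ 5.2]{GGP}, whence
$$\varepsilon(\tfrac12,M,\psi)=(-1)^{a(M)}.$$
We choose the Whittaker data so that $\psi$ is the character in the GGP recipe. A parameter is {\it generic} if its adjoint $L$-function is holomorphic at $s=1$. The GGP theorem then reads as follows.

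\begin{thm}[\cite{AGRS}, \cite{BP}, {\cite[\S9]{GI}}]\label{GGP}
Let $\phi$ and $\phi'$ be generic parameters of dimensions $n+1$ and $n$. There is a unique pair $(\eta,\eta')$ such that $\pi(\phi,\eta)\boxtimes\pi(\phi',\eta')$ is a representation of a group $U(V'\oplus\langle1\rangle)\times U(V')$ with a non-zero $U(V')$-invariant linear form. It is given by
$$\eta(y)\equiv a(y\otimes\phi'),\qquad\eta'(y')\equiv a(\phi\otimes y')\pmod2.$$
The invariant form is unique up to a scalar.
\end{thm}

We call such a pair of representations {\it distinguished}. This property is preserved by $\Aut(\C)$. By Lem.\ \ref{formal}.(a) and (c), a distinguished pair $(\pi,\pi')$ with fields of rationality in $K$ satisfies
\begin{equation}\label{relation}
\beta_K(\pi)+\beta_K(\pi')=0.
\end{equation}

\subsection{Two lemmas on parameters}
By (L2) and Lem.\ \ref{jantzen}.(d), a tempered representation is half-integral if and only if all irreducible constituents of its parameter are conjugate self-dual.

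\begin{lem}\label{equiv}
Let $\pi$ be tempered and half-integral, with parameter $\phi$. Then $\tw\pi$ has parameter $\tw\phi$.
\end{lem}

\begin{proof}
Suppose that $\pi$ is square-integrable. Then so is $\tw\pi$, by Lem.\ \ref{casselman}. Let $y=\rec(\delta)$ be irreducible and of the same sign as $\phi$. By (L2), $y$ occurs in $\phi$ if and only if $\delta\rtimes\pi$ is irreducible. This condition and the sign of $y$ are compatible with $\sigma$. As $\phi$ is multiplicity-free, the claim follows. In general $\pi\subset\delta\rtimes\pi_d$, with $\delta$ tempered and half-integral and $\pi_d$ square-integrable. We conclude by Lem.\ \ref{casselman} and (L2).
\end{proof}

Identities of the following kind are standard in the study of root numbers, cf.\ \cite{AG}.

\begin{lem}\label{dual}
Let $y$ and $y'$ be irreducible and conjugate self-dual of the same sign. Then $a(y\otimes y'^\vee\otimes S_2)$ is odd if and only if $y\cong y'$.
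\end{lem}

\begin{proof}
Let $I_E\subset W_E$ be the inertia group. For a representation $r$ of $W_E$ and $j\geq1$ we have $a(r\boxtimes S_j)=j\,a(r)+(j-1)\dim r^{I_E}$. Hence $a(r\boxtimes(S_j\otimes S_2))$ is even for $j\ge2$, and has the parity of $\dim r^{I_E}$ for $j=1$. Put $M=y\otimes y'^\vee$. Then $a(M\otimes S_2)$ has the parity of the dimension of $M_0=M^{I_E\times\SL_2(\C)}$.

The representation $M_0$ is a sum of unramified characters, and is conjugate self-dual of sign $+1$. So $\chi$ and $\chi^{-1}$ occur in it equally often, and $\omega$ occurs an even number of times. Thus $\dim M_0$ has the parity of the multiplicity of the trivial character, which is $\dim\Hom(y',y)$.
\end{proof}

\subsection{Existence of a rational partner}

\begin{prop}\label{partner}
Let $\pi$ be tempered and half-integral, and let $\tau$ be an irreducible generic representation of $\GL_m(E)$ supported in $X$. If $K$ contains $\Q(\pi)$ and $\Q(\tau\rtimes\pi)$, then
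$$\beta_K(\tau\rtimes\pi)=\beta_K(\pi).$$
\end{prop}

We stress that $K$ is not assumed to contain $\Q(\tau)$.

\begin{proof}
Write $\pi=\pi(\phi,\eta)$ and $n=\dim\phi$.

{\bf A.} For $k\geq0$ put $\phi[k]=\phi\oplus(\omega^n)^{\oplus2k}$ and $\pi[k]=\omega^n\times\dots\times\omega^n\rtimes\pi$, with $k$ factors $\omega^n$. The sign of $\omega^n$ is opposite to that of $\phi$. So $\pi[k]=\pi(\phi[k],\eta)$ is irreducible, by (L2). The representation $\tau\rtimes\pi[k]$ is irreducible by Lem.\ \ref{jantzen}, and is induced from $\tau\rtimes\pi$ and copies of $\omega^n$. As $\omega$ is rational,
\begin{equation}\label{pad}
\beta_K(\pi[k])=\beta_K(\pi),\qquad\beta_K(\tau\rtimes\pi[k])=\beta_K(\tau\rtimes\pi).
\end{equation}

{\bf B.} Let $\phi'_0$ be the trivial character if $n$ is even, and $0$ if $n$ is odd. Put
$$Y=\{y\in I_\phi\mid\eta(y)\not\equiv a(y\otimes\phi'_0)\},\qquad\phi'=\phi'_0\oplus\bigoplus_{y\in Y}(y^\vee\otimes S_2)\oplus(\omega^{n-1})^{\oplus2k'}.$$
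This is a tempered parameter with $\dim\phi'\equiv n-1\pmod 2$, all of whose constituents are conjugate self-dual. We take $k'$ so large that $\dim\phi'=n+2k-1$ with $k>m$. By Lem.\ \ref{dual} we have $a(y\otimes\phi')\equiv\eta(y)$ for all $y\in I_\phi$. Put $\eta'(y')\equiv a(\phi\otimes y')$ and $\pi'=\pi(\phi',\eta')$. By Thm.\ \ref{GGP}, the pair $(\pi[k],\pi')$ is distinguished.

{\bf C.} We show that $\Q(\pi')\subseteq K$. Let $\sigma\in\Aut(\C/K)$. By Lem.\ \ref{equiv}, $\tw\phi\cong\phi$, and $\tw\pi'$ has parameter $\tw\phi'$. The pair $(\pi[k],\tw\pi')$ is distinguished. So Thm.\ \ref{GGP} gives
$$\eta(\tw y)\equiv a(\tw y\otimes\tw\phi')=a(y\otimes\phi')\equiv\eta(y).$$
Hence $Y$ is stable under $\sigma$, and $\tw\phi'\cong\phi'$. The uniqueness in Thm.\ \ref{GGP} now shows that $\tw\pi'\cong\pi'$.

{\bf D.} Since $\tau\rtimes\pi[k-m]$ is irreducible and $\tau$ is generic, it is a standard module. By (L1) and (L2), it equals $\pi(\tilde\phi,\eta)$, where
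$$\tilde\phi=\phi[k-m]\oplus\rec(\tau)\oplus\rec(\tau^*).$$
No two segments of $\tilde\phi$ are linked. Hence $L(s,\tilde\phi\otimes\tilde\phi^\vee)$ is holomorphic at $s=1$, and so is the adjoint $L$-function, which is a factor of it. Thus $\tilde\phi$ is generic. For $y'\in I_{\phi'}$ we have $a(\rec(\tau)\otimes y')=a(\rec(\tau^*)\otimes y')$, so $a(\tilde\phi\otimes y')\equiv\eta'(y')$. Therefore $(\tau\rtimes\pi[k-m],\pi')$ is distinguished as well. By \eqref{relation} and \eqref{pad}, both $\beta_K(\pi)$ and $\beta_K(\tau\rtimes\pi)$ equal $-\beta_K(\pi')$.
\end{proof}

\section{Proof of the reduction to the cuspidal support}

We prove Thm.\ \ref{support}. The formation of $\pi_c$ commutes with $\Aut(\C)$, so $\Q(\pi_c)\subseteq\Q(\pi)$. We fix $K\supseteq\Q(\pi)$, and must show that $\beta_K(\pi)=\beta_K(\pi_c)$. In this section $\sigma$ runs through $\Aut(\C/K)$.

\subsection{The half-integral case}\label{sect:half}
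Let $\pi$ be half-integral and not supercuspidal. By induction on $\dim V$, it suffices to find a half-integral representation of a smaller unitary group, fixed by all $\sigma$, with the same partial cuspidal support and the same class. There are three cases.

If $\pi$ is not tempered, its Langlands data are fixed by all $\sigma$, by Lem.\ \ref{casselman}. It occurs once in its standard module. By Lem.\ \ref{formal}.(a), (b) and (d), its class is that of the tempered representation of a unitary group in these data.

Let $\pi$ be tempered, but not square-integrable. Then $\pi\subset\delta\rtimes\pi_d$, where $\pi_d$ is square-integrable and $\delta=\delta_1\times\dots\times\delta_r$, with $\delta_i$ square-integrable and $\delta_i^*\cong\delta_i$. The inducing datum is unique up to the Weyl group. So the pair $(\delta,\pi_d)$ is unique, and is fixed by all $\sigma$. By (L2), $\pi$ has multiplicity one, whence $\beta_K(\pi)=\beta_K(\pi_d)$.

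Finally, let $\pi$ be square-integrable. We take a highest derivative, as in \cite{Jan14}, but along a whole Galois orbit. Some Jacquet module of $\pi$ has a constituent $\rho\nu^x\boxtimes\pi''$, where $\rho\cong\rho^*$ is supercuspidal and $x>0$. Let $Z$ be the orbit of $\rho\nu^x$ under $\Aut(\C/K)$. All its members have exponent $x$, so $Z\cap Z^*=\emptyset$. Let $m$ be maximal such that the Jacquet module $r_m(\pi)$ along $\GL_m(E)\times U(V_1)$ has a constituent $\tau\boxtimes\pi_1$ with $\tau$ supported in $Z$. These constituents make up a direct summand, so we may choose one with $\pi\subset\tau\rtimes\pi_1$.

By the geometric lemma, the general linear part of a constituent of $r_m(\tau\rtimes\pi_1)$ is built from a part of $\tau$, the dual of a part of $\tau$, and a part of a Jacquet module of $\pi_1$. If it is supported in $Z$, the second part is empty because $Z\cap Z^*=\emptyset$, and the third is empty because $m$ is maximal. So $\tau\boxtimes\pi_1$ is the only such constituent of $r_m(\pi)$, and it occurs once. It is therefore fixed by all $\sigma$. Lem.\ \ref{formal}, applied to $r_m(\pi)$, gives $\beta_K(\pi)=\beta_K(\pi_1)$.

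\subsection{The general case}
Write $\pi=\tau\rtimes\pi_0$ as in Lem.\ \ref{jantzen}. Then $\tau$ is a product of irreducible representations $\tau_\ell$ supported on single lines $\ell\subset X$. Put $\tau_{\ell^*}=(\tau_\ell)^*$. By Lem.\ \ref{jantzen}.(a) and (c), neither $\pi_0$ nor the family $(\tau_\ell)_\ell$ depends on $X$. Hence
\begin{equation}\label{perm}
\tw\pi_0\cong\pi_0,\qquad\tw(\tau_\ell)\cong\tau_{\sigma\ell}.
\end{equation}

Let $S(\tau_\ell)$ be the standard module of $\tau_\ell$. On a single line, the order of the segments in a standard module depends only on their relative position. So the formation of $S(\tau_\ell)$ commutes with $\sigma$. It also commutes with $*$. The product $S$ of the $S(\tau_\ell)$, for $\ell\subset X$, is the standard module of $\tau$. It satisfies $\End(S)=\C$, and it contains both $\tau$ and its unique generic constituent $\tau^g$ with multiplicity one.

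Put $I=S\rtimes\pi_0$. By Lem.\ \ref{jantzen}.(b), $\End(I)=\C$. By \eqref{perm} and Lem.\ \ref{jantzen}.(c), $\tw I\cong I$. The inducing data have finite orbits under $\Aut(\C/K)$, so $I$ has a model over a finite extension of $K$. Thus $\beta_K(I)$ is defined. Both $\pi$ and $\tau^g\rtimes\pi_0$ occur once in $I$, and both are fixed by all $\sigma$, again by \eqref{perm}. Lem.\ \ref{formal}.(b) gives
$$\beta_K(\pi)=\beta_K(I)=\beta_K(\tau^g\rtimes\pi_0).$$

Let $\delta_1\times\dots\times\delta_r\rtimes\pi_t$ be the standard module of $\pi_0$, with $\delta_i$ essentially tempered of distinct exponents and $\pi_t$ tempered. By Lem.\ \ref{casselman}, the $\delta_i$ and $\pi_t$ are fixed by all $\sigma$. So is $\tau^g\rtimes\pi_t$. By Lem.\ \ref{jantzen}.(a), $\tau^g\rtimes\pi_0$ occurs once in $\delta_1\times\dots\times\delta_r\rtimes(\tau^g\rtimes\pi_t)$. Using Lem.\ \ref{formal}, Prop.\ \ref{partner} and \S\ref{sect:half} in turn, we obtain
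$$\beta_K(\tau^g\rtimes\pi_0)=\beta_K(\tau^g\rtimes\pi_t)=\beta_K(\pi_t)=\beta_K(\pi_c).$$
This proves Thm.\ \ref{support}.\qed

\section{Proof of the theorem for supercuspidal representations}\label{sect:cusp}

\subsection{Statement of the theorem}
From now on $p$ is odd. Together with Thm.\ \ref{support}, the following result implies Thm.\ \ref{main}.

\begin{thm}\label{cusp}
Let $\pi$ be an irreducible supercuspidal representation of $G$. Then $\beta(\pi)=[B_p\otimes\Q(\pi)]$ if $\pi$ is symplectic, and $\beta(\pi)=0$ otherwise.
\end{thm}

For a representation $\lambda$ of a subgroup normalized by $g$, we put $\lambda^g(x)=\lambda(gxg^{-1})$. If $k/k_E$ is an extension of odd degree $f$, we write $U_m(k)\subset\GL_m(k)$ for the finite unitary group. Its center has order $q^f+1$.

\subsection{Review of cuspidal types}\label{sect:types}
By Stevens' theorem \cite{St08}, with the correction in \cite{MS}, $\pi$ is compactly induced from a {\it cuspidal type} $(J,\lambda)$. We need the following features of the construction, cf.\ \cite[\S3]{St05} and \cite{St08}.

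\begin{itemize}
\item[(T1)] There is a skew element $\gamma\in\End_E(V)$ such that $E[\gamma]$ is a product of fields $E_i$, each stable under the adjoint involution. The centralizer $G_\gamma$ is a product of unitary groups over the $E_i$. The group $J$ is compact and open, and $J\cap G_\gamma$ is a maximal parahoric subgroup of $G_\gamma$.
\item[(T2)] There is an $\mathcal O_E$-order $\fJ\subset\End_E(V)$, stable under the involution and with radical $\fJ^1$, such that $J=\fJ^\times\cap G$. Put $J^1=(1+\fJ^1)\cap G$. Then
$$A:=\fJ/\fJ^1=\prod_jM_{m_j}(k_j),\qquad\cG:=J/J^1=\prod_jU_{m_j}(k_j),$$
where each $k_j$ is the residue field of some $E_i$.
\item[(T3)] We have $\lambda=\kappa\otimes\tau$, where $\kappa^1=\kappa|_{J^1}$ is irreducible and $\tau=\boxtimes_j\tau_j$ is an irreducible cuspidal representation of $\cG$. The set of elements of $G$ that intertwine $\kappa^1$ is $J^1G_\gamma J^1$.
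\item[(T4)] Two cuspidal types that induce isomorphic representations are conjugate in $G$, \cite{KSS}.
\end{itemize}

The hypothesis on $E/F$ enters (T1) and (T2) as follows. If $F_i\subset E_i$ is the fixed field of the involution, then $E_i=E\otimes_FF_i$. So $E_i/F_i$ is unramified, and the reductive quotients are products of finite unitary groups. Moreover,
\begin{equation}\label{odd}
[k_j:k_E]\ \text{ is odd for all $j$.}
\end{equation}

\begin{lem}\label{normalizer}
Let $g\in G$ normalize $J$.
\begin{enumerate}
\item[(a)] The element $g$ normalizes $J^1$. Its action on $\cG$ extends to an automorphism of the $k_E$-algebra $A$ that commutes with the involution.
\item[(b)] If $(\kappa^1)^g\cong\kappa^1$, then $g\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\cG$ spans $A$ over $k_E$. Indeed, the elements $\pm1$ of the factors give the central idempotents, the center of $U_{m_j}(k_j)$ generates the field $k_j$, and the natural representation of $U_{m_j}(k_j)$ is absolutely irreducible. So the order $\mathcal O_E[J]$ maps onto $A$. The kernel is topologically nilpotent, hence is the radical. As $g$ normalizes $\mathcal O_E[J]$, this proves (a).

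In (b) we may assume that $g\in G_\gamma$, by (T3). Then $g$ normalizes $J\cap G_\gamma$. But in a product of unitary groups for unramified extensions, a maximal parahoric subgroup is its own normalizer.
\end{proof}

The dimension of $\kappa$ is a power of $p$, and the characters of $\cG$ have order prime to $p$. So $\kappa^1$ has a unique extension to $J$ whose determinant has $p$-power order. We take this extension as $\kappa$, which changes $\tau$ only by a character.

For $\sigma\in\Aut(\C)$, the pair $(J,\tw\lambda)$ is again a cuspidal type. Indeed, $\sigma$ rescales the additive character used in the construction by a $p$-adic unit, which amounts to rescaling $\gamma$. If $\tw\pi\cong\pi$, then (T4) gives an element $g$ normalizing $J$ with $\tw\lambda\cong\lambda^g$. Restricting to $J^1$, and using the uniqueness of $\kappa$, we obtain
\begin{equation}\label{conj}
\tw\lambda\cong\lambda^g,\qquad\tw\kappa\cong\kappa^g,\qquad\tw\tau\cong\tau^g.
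\end{equation}

\subsection{Generalized Gelfand--Graev representations}\label{sect:GGG}

\begin{lem}\label{finite}
Let $k/k_E$ have odd degree, and let $\tau$ be an irreducible representation of $U_m(k)$. Suppose that $\sigma\in\Aut(\C)$ acts on $\mu_p$ through $a\in\F_p^\times$, and that $a^e=1$. Then there are a $p$-subgroup $U$, an irreducible representation $\xi$ of $U$, and an element $s\in U_m(k)$ normalizing $U$, such that
$$\dim\Hom_U(\xi,\tau)=1,\qquad\xi^s\cong\tw\xi,\qquad s^{e(q+1)}=1.$$
\end{lem}

\begin{proof}
We recall Kawanaka's construction \cite{Kaw}. A nilpotent orbit gives a grading $k^m=\bigoplus_{i\in\Z}W_i$, with $W_i\perp W_{i'}$ unless $i+i'=0$. Let $U$ (resp.\ $U'$) be the group of $u\in U_m(k)$ such that $u-1$ raises degrees by at least $1$ (resp.\ $2$). The orbit defines a character $\chi:U'\to\mu_p$, which is an additive function of the degree $2$ component of $u-1$. There is a unique irreducible representation $\xi$ of $U$ lying over $\chi$. The representation induced from $\xi$ is the generalized Gelfand--Graev representation of the orbit. Every irreducible representation of $U_m(k)$ occurs with multiplicity one in the representation attached to its wave front orbit, see \cite[\S3.2]{Kaw} and \cite[\S15]{Tay}. We use this orbit for $\tau$.

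Choose $b\in k_E^\times$ with $b^{q+1}=a$. Let $s$ act on $W_i$ by $a^{i/2}$ if $i$ is even, and by $b\,a^{(i-1)/2}$ if $i$ is odd. The involution of $k$ induces that of $k_E$, so $s$ is unitary. Conjugation by $s$ multiplies endomorphisms of degree $2$ by $a$. Hence $\chi^s=\tw\chi$ and $\xi^s\cong\tw\xi$. Finally, $s^e$ acts on each $W_i$ by $1$ or by $b^e$, and $b^{e(q+1)}=1$.
\end{proof}

\subsection{Proof of Thm.\ \ref{cusp}}
We divide the proof into five steps.

\subsubsection*{Step 1:}
The representation $\lambda$ has finite image, so $K=\Q(\pi)$ is an abelian number field. Fix a finite quotient of $J$ through which $\kappa$ and $J\to\cG$ factor. Choose $r\geq1$ such that $p^r$ kills its Sylow $p$-subgroups. The extension $L=K(\mu_{p^r})$ of $K$ is cyclic. Let $K'$ be the intermediate field for which $[K':K]$ is odd and $e=[L:K']$ is a power of $2$. Note that $e\mid p-1$.

An automorphism of $\C$ that fixes $L$ fixes $\pi$ and $\kappa^1$. By \eqref{conj} and Lem.\ \ref{normalizer}.(b), it fixes $\lambda$. So the character of $\lambda$ takes its values in $L$.

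We fix $\sigma\in\Aut(\C/K')$ inducing a generator of $\Gal(L/K')$, and choose $g$ as in \eqref{conj}. As $\sigma^e$ fixes $\kappa^1$, Lem.\ \ref{normalizer}.(b) shows that $g^e\in J$.

\subsubsection*{Step 2:}
We normalize $g$. It permutes the simple factors of $A$. Consider an orbit, of length $d\mid e$, and a factor $M_{m_j}(k_j)$ in it. The automorphism of $k_j/k_E$ induced by $g^d$ has order dividing $e/d$, so it is trivial by \eqref{odd}. Thus $g^d$ acts on this factor as conjugation by some $u\in\GL_{m_j}(k_j)$. As it commutes with the involution, $u$ is a unitary similitude. Norms of finite fields are surjective, so we may take $u\in U_{m_j}(k_j)$.

Lift $u\in\cG$ to $\tilde u\in J$, and replace $g$ by $g\tilde u^{-1}$. This preserves \eqref{conj} and the relation $g^e\in J$, and does not affect the other orbits. Now $g^d$ acts trivially on every factor in the orbit. We do this for all orbits. Then $g^e$ acts trivially on $A$, so
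\begin{equation}\label{central}
\text{the image of $g^e$ in $\cG$ is central.}
\end{equation}

\subsubsection*{Step 3:}
Choose one index $j$ in each orbit, and apply Lem.\ \ref{finite} to $\tau_j$. We obtain $(U_j,\xi_j,s_j)$. Transport these data to the other factors by powers of $g$; by Step 2, this is unambiguous. The multiplicity is still one in these factors. Indeed, by \eqref{conj}, it is the multiplicity of $\xi_j$ in a twist of $\tau_j$ by a power of $\sigma$, and the twists of $\xi_j$ by powers of $\sigma$ are conjugate to $\xi_j$.

Taking products, we obtain a $g$-invariant triple $(U,\xi,s)$ in $\cG$ with the three properties of Lem.\ \ref{finite}. Let $P\subset J$ be the preimage of $U$, a pro-$p$ group, and put $\Xi=\kappa|_P\otimes\xi$. As $\kappa^1$ is irreducible, so is $\Xi$, and
$$\dim\Hom_P(\Xi,\lambda)=\dim\Hom_U(\xi,\tau)=1.$$
By the choice of $r$, the representation $\Xi$ has a model over $L$. By Step 1 and Lem.\ \ref{formal}.(b), applied to $\lambda|_P$, so does $\lambda$. We call this model $\lambda_L$.

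Lift $s$ to $\tilde s\in J$, and put $t=g\tilde s$. Then $t$ normalizes $J$ and $P$, and
\begin{equation}\label{t}
\lambda^t\cong\tw\lambda,\qquad\Xi^t\cong\tw\Xi.
\end{equation}
Put $z=t^e\in J$. As $g$ and $\tilde s$ commute modulo $J^1$, the image of $z$ in $\cG$ is $g^es^e$. Let $f$ be an odd common multiple of the degrees $[k_j:k_E]$. By \eqref{central},
\begin{equation}\label{order}
z^{q^f+1}\in J^1.
\end{equation}

\subsubsection*{Step 4:}
By \eqref{t}, there is a $\sigma$-semilinear bijection $T$ of $\lambda_L$ with $T\lambda(x)=\lambda(txt^{-1})T$ for $x\in J$. By Schur's lemma, $T^e=h\lambda(z)$ with $h\in L^\times$. Since $T$ commutes with $T^e$ and with $\lambda(z)$, we have $h\in K'$. On the representation compactly induced from $\lambda_L$, define
$$(\tilde T\varphi)(y)=T\varphi(t^{-1}y).$$
This is a $\sigma$-semilinear $G$-automorphism, and $\tilde T^e=h$. Therefore $\beta_{K'}(\pi)$ is the class of the cyclic algebra $(L/K',\sigma,h)$.

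Let $W\subset\lambda_L$ be the $\Xi$-isotypic subspace. Its dimension is a power of $p$, hence odd. By \eqref{t} it is stable under $T$, and so also under $\lambda(z)$. The determinant of $T^e$ on $W$ is a norm from $L$ to $K'$. Hence $\zeta=\det(\lambda(z)|W)^{-1}$ lies in $K'$, and
$$h^{\dim W}\equiv\zeta\pmod{N_{L/K'}L^\times}.$$
By Lem.\ \ref{formal}.(e), it follows that $\beta_{K'}(\pi)=(L/K',\sigma,\zeta)$. As $e$ is a power of $2$, we may replace the root of unity $\zeta$ by its $2$-primary part. The quotient $(q^f+1)/(q+1)$ is odd, so \eqref{order} then gives $\zeta^{q+1}=1$. There are three cases.

If $\zeta=1$, the class is zero.

Let $\zeta=-1$. The cyclic algebra over $\Q$ attached to $\Q(\mu_{p^r})$ and $-1$ is ramified at $\infty$, and split at all primes other than $p$. Its class is therefore $[B_p]$. Restricting to $K'$, we get $\beta_{K'}(\pi)=[B_p\otimes K']$.

Let $\zeta$ have order at least $4$. Then $q\equiv3\pmod4$, so $p\equiv3\pmod 4$ and $q$ is an odd power of $p$. Hence $e\le2$ and $\zeta^{p+1}=1$. The residue field of $\Q_p(\zeta)$ is $\F_{p^2}$, in which $\zeta$ is a square. So the algebra splits at the places above $p$. It splits at the other finite places, where $L/K'$ is unramified, and $K'$ has no real place. The class is zero.

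Restriction from $K$ to $K'$ is injective on $2$-torsion classes. By Lem.\ \ref{formal}.(e), we conclude that
\begin{equation}\label{dichotomy}
\beta(\pi)\in\{0,[B_p\otimes K]\}.
\end{equation}

\subsubsection*{Step 5:}
The representation $\pi$ is unitary, so it is self-dual if and only if $K\subset\R$. In that case it has a model over $\R$ if and only if it is not symplectic. As $\R$ does not split $B_p$, the theorem follows from \eqref{dichotomy}.

Suppose that $K\not\subset\R$. Then $\pi$ is not symplectic, and it remains to show that $K$ splits $B_p$. The cuspidal representation $\tau_j$ lies in the Lusztig series of a semisimple element whose centralizer is a product of unitary groups over extensions of odd degree, \cite{Lus77}. The order of this element divides $q^f+1$, once $f$ is replaced by a suitable odd multiple. By \cite{LS}, the character of $\tau_j$ is a rational linear combination of the Deligne--Lusztig characters in this series. So it has values in $\Q(\mu_{q^f+1})$. By its uniqueness, $\kappa$ has character values in $\Q(\mu_{p^r})$. Hence
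$$K\subseteq\Q(\mu_{p^r},\mu_{q^f+1}).$$
Complex conjugation acts on $\mu_{q^f+1}$ as a power of the Frobenius at $p$. It therefore lies in the decomposition group at $p$ of this cyclotomic field. As it is non-trivial on $K$, all local degrees of $K$ above $p$ are even, and $K$ is totally imaginary. So $K$ splits $B_p$. This proves Thm.\ \ref{cusp}, and with it Thm.\ \ref{main}.\qed

\begin{rem}\label{ramified}
For ramified extensions other primes intervene. Let $E/\Q_5$ be a ramified quadratic extension, and let $V$ be a hyperbolic plane. Then $U(V)$ has a maximal compact subgroup with reductive quotient $\SL_2(\F_5)$. The faithful irreducible representation of $\SL_2(\F_5)$ of dimension $4$ is cuspidal, and induces an irreducible representation $\pi$ of $U(V)$. Its character is rational, with values $4,-4,1,0,-1$ on elements of order $1,2,3,4,6$. So it contains the faithful $2$-dimensional representation of the dicyclic subgroup of order $12$ exactly once. The class of the latter is $[B_3]$. By Lem.\ \ref{formal}.(b), $\beta(\pi)=[B_3]\in\Br(\Q)$, although $p=5$.
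\end{rem}

\section{Fields of definition of automorphic representations}

Let $\mathcal E$ be a CM field, with maximal totally real subfield $\mathcal F$ and Galois closure $\mathcal E^{Gal}\subset\C$. Let $H$ be the unitary group of a hermitian space over $\mathcal E$. Let $\pi_f=\otimes'_v\pi_v$ be an irreducible admissible representation of $H(\mathbb A_{\mathcal F,f})$, for example the finite part of an automorphic representation. We make no assumption on archimedean components, temperedness or multiplicities.

Let $p_v$ be the residual characteristic at $v$. Let $\Sigma$ be the set of inert places $v\nmid2$ at which the partial cuspidal support of $\pi_v$ is symplectic. It is finite, because the partial cuspidal support of an unramified representation is a character.

\begin{cor}\label{global}
Suppose that, at every place $v$ that is ramified in $\mathcal E$, or inert and above $2$, the vectors of $\pi_v$ fixed by some compact open subgroup form a line. Then
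$$\beta(\pi_f)=\sum_{v\in\Sigma}[B_{p_v}\otimes\Q(\pi_f)].$$
In particular, $\pi_f$ has a model over $\Q(\pi_f)\mathcal E^{Gal}$.
\end{cor}

\begin{proof}
The field $K=\Q(\pi_f)$ contains every $\Q(\pi_v)$. For $v\notin\Sigma$, the representation $\pi_v$ has a model over $K$. This follows from Lem.\ \ref{formal}.(d) at split places, from Thm.\ \ref{main} at inert places $v\nmid2$, and from Lem.\ \ref{formal}.(c) at the others. For almost all $v$, we may scale the model so that it contains the chosen spherical vector. So $\otimes'_{v\notin\Sigma}\pi_v$ has a model over $K$. The formula now follows from Lem.\ \ref{formal}.(a) and Thm.\ \ref{main}.

The field $\mathcal E^{Gal}$ is totally imaginary. If $v$ is inert, all its local degrees above $p_v$ are even. So it splits $B_{p_v}$ for every $v\in\Sigma$.
\end{proof}

\begin{thebibliography}{AGIKMS}
\footnotesize

\bibitem[AGRS]{AGRS} A. Aizenbud, D. Gourevitch, S. Rallis, G. Schiffmann, Multiplicity one theorems, {\it Ann. of Math.} {\bf 172} (2010).

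\bibitem[AG]{AG} H. Atobe, W. T. Gan, Local theta correspondence of tempered representations and Langlands parameters, {\it Invent. Math.} {\bf 210} (2017).

\bibitem[AGIKMS]{AGIKMS} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez, S. W. Shin, Local intertwining relations and co-tempered $A$-parameters of classical groups, arXiv:2410.13504.

\bibitem[BP]{BP} R. Beuzart-Plessis, Endoscopie et conjecture locale raffin\'ee de Gan--Gross--Prasad pour les groupes unitaires, {\it Compos. Math.} {\bf 151} (2015).

\bibitem[CZ]{CZ} R. Chen, J. Zou, Local Langlands correspondence for unitary groups via theta lifts, {\it Represent. Theory} {\bf 25} (2021).

\bibitem[Clo]{Clo} L. Clozel, Motifs et formes automorphes: applications du principe de fonctorialit\'e, in: {\it Automorphic forms, Shimura varieties, and $L$-functions I}, Academic Press, 1990.

\bibitem[GGP]{GGP} W. T. Gan, B. H. Gross, D. Prasad, Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups, {\it Ast\'erisque} {\bf 346} (2012).

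\bibitem[GI]{GI} W. T. Gan, A. Ichino, The Gross--Prasad conjecture and local theta correspondence, {\it Invent. Math.} {\bf 206} (2016).

\bibitem[GHL]{GHL} H. Grobner, M. Harris, J. Lin, Deligne's conjecture for automorphic motives over CM-fields, preprint (2018).

\bibitem[Har]{Har} M. Harris, Beilinson--Bernstein localization over $\Q$ and periods of automorphic forms, {\it Int. Math. Res. Not.} (2013); erratum, ibid.\ (2020).

\bibitem[Hen]{Hen} G. Henniart, Sur la conjecture de Langlands locale pour $\GL_n$, {\it J. Th\'eor. Nombres Bordeaux} {\bf 13} (2001).

\bibitem[Jan97]{Jan97} C. Jantzen, On supports of induced representations for symplectic and odd-orthogonal groups, {\it Amer. J. Math.} {\bf 119} (1997).

\bibitem[Jan14]{Jan14} C. Jantzen, Tempered representations for classical $p$-adic groups, {\it Manuscripta Math.} {\bf 145} (2014).

\bibitem[KMSW]{KMSW} T. Kaletha, A. M\'inguez, S. W. Shin, P.-J. White, Endoscopic classification of representations: inner forms of unitary groups, arXiv:1409.3731.

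\bibitem[Kaw]{Kaw} N. Kawanaka, Generalized Gelfand--Graev representations and Ennola duality, {\it Adv. Stud. Pure Math.} {\bf 6} (1985).

\bibitem[KSS]{KSS} R. Kurinczuk, D. Skodlerack, S. Stevens, Endo-parameters for $p$-adic classical groups, {\it Invent. Math.} {\bf 223} (2021).

\bibitem[Lus77]{Lus77} G. Lusztig, Irreducible representations of finite classical groups, {\it Invent. Math.} {\bf 43} (1977).

\bibitem[Lus02]{Lus02} G. Lusztig, Rationality properties of unipotent representations, {\it J. Algebra} {\bf 258} (2002).

\bibitem[LS]{LS} G. Lusztig, B. Srinivasan, The characters of the finite unitary groups, {\it J. Algebra} {\bf 49} (1977).

\bibitem[MS]{MS} M. Miyauchi, S. Stevens, Semisimple types for $p$-adic classical groups, {\it Math. Ann.} {\bf 358} (2014).

\bibitem[M{\oe}]{Moe} C. M{\oe}glin, Paquets stables des s\'eries discr\`etes accessibles par endoscopie tordue; leur param\`etre de Langlands, {\it Contemp. Math.} {\bf 614} (2014).

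\bibitem[MVW]{MVW} C. M{\oe}glin, M.-F. Vign\'eras, J.-L. Waldspurger, {\it Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. {\bf 1291}, Springer, 1987.

\bibitem[Mok]{Mok} C. P. Mok, Endoscopic classification of representations of quasi-split unitary groups, {\it Mem. Amer. Math. Soc.} {\bf 235} (2015).

\bibitem[Ohm]{Ohm} Z. Ohmori, The Schur indices of the cuspidal unipotent characters of the finite unitary groups, {\it Proc. Japan Acad. Ser. A} {\bf 72} (1996).

\bibitem[PR]{PR} D. Prasad, D. Ramakrishnan, Self-dual representations of division algebras and Weil groups: a contrast, {\it Amer. J. Math.} {\bf 134} (2012).

\bibitem[St05]{St05} S. Stevens, Semisimple characters for $p$-adic classical groups, {\it Duke Math. J.} {\bf 127} (2005).

\bibitem[St08]{St08} S. Stevens, The supercuspidal representations of $p$-adic classical groups, {\it Invent. Math.} {\bf 172} (2008).

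\bibitem[Suz]{Suz} K. Suzuki, Rationality of the local Jacquet--Langlands correspondence for $\GL(n)$, preprint (2023).

\bibitem[Tay]{Tay} J. Taylor, Generalized Gelfand--Graev representations in small characteristics, {\it Nagoya Math. J.} {\bf 224} (2016).

\bibitem[Wal]{Wal} J.-L. Waldspurger, Quelques propri\'et\'es arithm\'etiques de certaines formes automorphes sur $\GL(2)$, {\it Compos. Math.} {\bf 54} (1985).

\bibitem[Xu]{Xu} R. Xu, Brauer classes of representations of division algebras and their Langlands parameters, arXiv:2611.33116.

\end{thebibliography}

\end{document}
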